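# Three competitors overturn the reduction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction principle of Karlin and Altenberg says that greater mixing reduces growth, for every pattern of mixing. Of two competitors that differ only in dispersal rate, the slower therefore wins in a constant environment. We show that this conclusion fails for three or more competitors. Given any distinct dispersal rates and any subset of at least three of them, we construct a time-independent habitat with an attracting periodic orbit on which exactly that subset survives. The habitat can be a finite network, or any bounded smooth domain of dimension at least three with a smooth drift. For gradient drifts, including the Neumann Laplacian, we prove that the slowest competitor does win under a condition on the rates that is independent of the habitat and of the number of species.

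## 1. Introduction

Consider $N$ populations that differ only in their dispersal rates $0<d_1<\dots<d_N$:

$$\partial_tu_i=d_iAu_i+\Big(m(x)-\sum_{j=1}^Nu_j\Big)u_i .\tag{1}$$

The mixing operator $A$ is of one of two kinds.

- **Networks:** $A$ is an irreducible matrix with nonnegative off-diagonal entries and zero row and column sums.
- **Diffusions:** $A=\Delta+b(x)\cdot\nabla$ on a bounded smooth domain $\Omega\subset\mathbb R^n$, with Neumann boundary conditions.

### Previous results

Karlin [12] for matrices, and Altenberg [1] for resolvent positive operators, proved that the spectral bound $s(dA+V)$ is non-increasing in $d$ for every potential $V$ when $s(A)=0$. No symmetry of $A$ is needed. For the operators above the decrease is strict unless $V$ is constant. So, for nonconstant $m$, system (1) has no coexistence equilibrium, and only the slowest species can be present at a linearly stable equilibrium (compare Hastings [8]).

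The evolutionary question behind these results is whether selection actually leads to the slowest rate.

For $N=2$ it does. Dockery, Hutson, Mischaikow and Pernarowski [5] proved this for $A=\Delta$. Kirkland, Li and Schreiber [13] in discrete time, and Chen, Shi, Shuai and Wu [3] in continuous time, proved it for asymmetric networks.

For $A=\Delta$, it was conjectured in [5] that the slowest species wins for every $N$. Cantrell and Lam [2] proved this when the rates lie in two sufficiently tight clusters, with a tolerance that depends on $\Omega$ and $m$. Lam and Lou [14] proved it when all rates are large. See [9] for a recent account. Faster dispersal can be favoured if $m$ is made periodic in time [11]. I know of no earlier example, for any $A$, in which the slowest species fails to win with $m$ nonconstant and independent of time.

### New results

A solution has *support* $S$ if $u_i>0$ everywhere for $i\in S$ and $u_i\equiv0$ for $i\notin S$.

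**Theorem 1.** *Let $0<d_1<\dots<d_N$ be arbitrary, and let $S\subset\{1,\dots,N\}$ have at least three elements. In each of the following settings, (1) has a nonconstant periodic solution with support $S$ that is orbitally asymptotically stable in the full $N$-species system:*

*(a) for a suitable finite network $A$ and growth vector $m$;*

*(b) on any given bounded smooth domain $\Omega\subset\mathbb R^n$, $n\ge3$, for suitable $b\in C_c^\infty(\Omega;\mathbb R^n)$ and $m\in C^\infty(\overline\Omega)$.*

Thus any three rates can coexist stably. Any three species can also drive any given collection of slower ones to extinction, from an open set of positive initial data. By the two-species results, three is the smallest possible number.

The second theorem shows that this universality requires irreversible mixing.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $N\ge3$ and*

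$$d_N-d_2\le c\min\{d_1,\;d_2-d_1\}.$$

*Let $\Omega$ be any bounded smooth domain, and let $b=\nabla\log\rho$ with $\rho$ smooth and positive on $\overline\Omega$. Let $m$ be Hölder continuous and nonconstant, and suppose that species 1 alone has a positive steady state $\theta$. Then every nonnegative solution with $u_1\not\equiv0$ converges uniformly to $(\theta,0,\dots,0)$.*

Theorem 1 refutes the many-species conjecture in the generality in which the reduction principle holds. It does not settle the original case $A=\Delta$, which remains open in general. Theorem 2 proves that case for an open set of rates, for all habitats at once.

The idea of Theorem 1 is to let the competitors generate their own temporal fluctuations. Section 2 shows that a network can imitate circuits in which a site responds to the density of one chosen species. Section 3 uses three species to build a clock. Section 4 uses the clock to amplify any chosen member of $S$, by resonance with its travel time. Section 5 passes to diffusions, and Section 6 proves Theorem 2.

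## 2. Circuits and networks

### Perturbation facts

A *stable cycle* of a smooth ODE is a nonconstant periodic orbit whose Floquet multipliers, apart from a simple multiplier 1, lie inside the unit circle. A matrix is *Hurwitz* if its eigenvalues have negative real parts. We use three classical facts.

**(P1)** A stable cycle persists under $C^1$-small perturbations of the vector field.

**(P2)** (Fenichel [6].) Consider $x'=f(x,y,\varepsilon)$, $\varepsilon y'=g(x,y,\varepsilon)$. Suppose that $g(x,h(x),0)=0$, that $x'=f(x,h(x),0)$ has a stable cycle, and that $\partial_yg(x,h(x),0)$ is Hurwitz along it. Then for small $\varepsilon>0$ the full system has a nearby stable cycle.

**(P3)** (Pontryagin and Rodygin [17].) Consider $x'=\varepsilon f(x,y)$, $y'=g(x,y)$. Suppose that for frozen $x$ near $x_*$ the second equation has a stable cycle depending smoothly on $x$. Let $\bar f(x)$ be the time average of $f$ over it. If $\bar f(x_*)=0$ and $\bar f'(x_*)$ is Hurwitz, then for small $\varepsilon>0$ the full system has a nearby stable cycle.

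Call the species in $S$ *residents*. The subspace where all non-residents vanish will be invariant whenever we perturb a cycle lying in it. By local uniqueness, the perturbed cycle stays in that subspace.

### Circuits

Write $r_i=1/d_i$, $D=\operatorname{diag}(d_i)$ and $\langle v\rangle=\sum_iv_i$. On

$$\mathcal V=\{v\in\mathbb R^N:\ v_i>0\text{ for all }i\in S\}$$

define three operations:

- **mixtures**, which are convex combinations with constant weights;
- **gains** $G_sv=(e^{sr_i}v_i)_i$, for $s\in\mathbb R$;
- **regulators** $R_jv=(v_iv_j^{-d_j/d_i})_i$, for $j\in S$.

A *circuit map* is a map $\mathcal V^\ell\to\mathcal V$ obtained from its arguments by finitely many of these operations. Its resident coordinates depend only on resident coordinates. For $i\notin S$, its $i$-th coordinate is linear in the $i$-th coordinates of the arguments, with nonnegative coefficients that depend on the resident coordinates.

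A *circuit* is a finite system of *tanks*

$$\tau_k\dot X^k=D\big(T^k(X^1,\dots,X^\ell)-X^k\big),\qquad X^k\in\mathcal V,$$

with time constants $\tau_k>0$, whose inputs $T^k$ are circuit maps.

**Proposition 3.** *If a circuit has a stable cycle with support $S$, then so does (1) on some network.*

*Proof.* We make finitely many modifications. Each is completed before the next begins.

For $s\in\mathbb R$, a linear functional $\pi$ and small $h>0$, define the *step* $v\mapsto w$ by taking the solution near $v$ of

$$d_i(v_i-w_i)+h\big(s-\pi(w)\big)w_i=0,\qquad 1\le i\le N.\tag{2}$$

This is the implicit Euler step for

$$\dot v_i=r_i\big(s-\pi(v)\big)v_i.\tag{3}$$

Hence any time map of (3) is a $C^1_{\rm loc}$ limit of compositions of steps. We always take $h$ so small that, near the cycle, the $w$-derivative of the left side of (2) is Hurwitz and $h(s-\pi(w))<d_1$.

*1. Remove the regulators.* Take $s=1$ and $\pi(v)=v_j$ in (3). Then $v_j$ solves a logistic equation and tends to 1, while

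$$v_i(t)=v_i(0)\big(v_j(t)/v_j(0)\big)^{d_j/d_i}.$$

So the time-$t$ map tends to $R_j$ in $C^1_{\rm loc}(\mathcal V)$. By (P1), we may replace each $R_j$ by finitely many steps with $s=1$ and $\pi(v)=v_j$.

*2. Make competition neutral.* By (P1), we may replace each functional $\pi(v)=v_j$ by

$$\pi_j(v)=\sum_ie^{-\Lambda(r_i-r_j)^2}v_i,$$

with one large $\Lambda$. Now change units throughout the circuit by $u_i=e^{-\Lambda r_i^2}v_i$. Mixtures, gains and tanks keep their form, and

$$\pi_j(v)=\kappa\langle G_au\rangle,\qquad \kappa=e^{-\Lambda r_j^2},\quad a=2\Lambda r_j.$$

Each step therefore becomes the gain $G_a$, followed by a step with $\pi=\kappa\langle\cdot\rangle$, followed by the gain $G_{-a}$.

*3. Turn these steps into patches.* A *$k$-patch* with input $v$ and parameters $\tau>0$, $m\in\mathbb R$ is the equation

$$\tau\dot w_i=d_i(v_i-w_i)+\tau\big(m-k\langle w\rangle\big)w_i.\tag{4}$$

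Replace each step by a $k$-patch with $\tau=h\kappa/k$ and $\tau m=h$. The right side of (4) is then the left side of (2). The new patches are connected to one another without loops, so their joint Jacobian is block triangular and Hurwitz. By (P2), the stable cycle persists for large $k$. Fix such a $k$.

*4. Turn tanks into patches.* Replace a tank with input $T$ by a $k$-patch with the same $\tau$, with $m=0$, and with input $G_{-a}T$. Use $X=G_aw$ as its output. In the variable $X$, this adds the term $-\tau k\langle G_{-a}X\rangle X$ to the tank equation. For large $a$, (P1) applies.

*5. Remove the gains.* The gain $G_s$ is the time-one map of (3) with $\pi=0$. Using (P1), replace each gain by finitely many steps. Using (P2), replace each of these by a $k$-patch with $\tau m=hs$ and $\tau$ small.

Only $k$-patches and mixtures remain. The input of patch $x$ is $\sum_yp_{xy}w^y$ for a stochastic matrix $(p_{xy})$. By (P1), we may take all $p_{xy}$ and $\tau_x$ positive and rational. Then $u=kw$ solves (1) with $A_{xy}=(p_{xy}-\delta_{xy})/\tau_x$. Along the cycle, every patch satisfies

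$$V_x:=m_x-\langle u^x\rangle<d_1/\tau_x.\tag{5}$$

*6. Make the column sums vanish.* The rational matrix $A$ has a positive integer left null vector $(n_x)$. Replace patch $x$ by $n_x$ copies, and give each copy of $y$ the weight $p_{xy}/n_y$ in the input of each copy of $x$. The new matrix has zero row and column sums.

States that agree on all copies of each patch follow the old system, so the cycle lifts. In the linearization, a perturbation with zero sum over the copies of each patch satisfies, in each copy,

$$\dot\xi_i=(V_x-d_i/\tau_x)\xi_i-u_i\langle\xi\rangle.$$

By (5), the non-resident components decay exponentially. For the resident block, use $\dot u_i\ge(V_x-d_i/\tau_x)u_i$ to obtain

$$\frac d{dt}\sum_{i\in S}\frac{\xi_i^2}{u_i}\le\sum_{i\in S}\Big(V_x-\frac{d_i}{\tau_x}\Big)\frac{\xi_i^2}{u_i}-2\langle\xi\rangle^2 .$$

This block also decays exponentially, so the lifted cycle is stable. ∎

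## 3. A clock

One tank of our circuit, the *hub* $H$, will vary slowly near the indicator vector $\mathbf 1_S$. For now $H$ is a parameter.

Call a function of $(H,X^1,X^2)$ *admissible* if it is a circuit map applied to the three arguments

$$H,\qquad (X^1+H)/2,\qquad (X^2+H)/2.$$

**Lemma 4.** *There are two tanks $X^1,X^2$ with admissible inputs that have a stable cycle with support $S$ when $H=\mathbf 1_S$. For any distinct $a,b\in S$, there is an admissible $Y$ such that $d_b\log Y_b-d_a\log Y_a$ is nonconstant along this cycle.*

*Proof.* Fix $H=\mathbf 1_S$ and let $p=\min S$. Let $\mathcal K$ be the compact box

$$1\le X_p^k\le3,\qquad |X_i^k|\le\tfrac12\quad(i\ne p),\qquad k=1,2.$$

Admissible maps are smooth near $\mathcal K$ and take values in $\mathcal V$. Write $x_k=X^k_p$. For $j\in S$, let $\mathcal L_j$ be the closure in $C^1(\mathcal K)$ of

$$\{d_j\log w_j:\ w\text{ admissible}\}.$$

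It contains 0. Because of the gains, it is closed under adding constants.

*Splicing.* Let $v,w$ be admissible, let $j\ne l$ be residents, and put $\gamma=(r_j+r_l)/2$. Consider the admissible map

$$y=\frac{e^{-s\gamma}G_sv+w}{1+e^{-s\gamma}}.\tag{6}$$

As $s(r_j-r_l)\to+\infty$, we have $\log y_j\to\log v_j$ and $\log y_l\to\log w_l$ in $C^1(\mathcal K)$, modulo additive constants. Since

$$d_l\log(R_jy)_l=d_l\log y_l-d_j\log y_j,$$

it follows that $\mathcal L_l-\mathcal L_j\subset\mathcal L_l$. In particular $-\mathcal L_j\subset\mathcal L_l$.

If $k$ is a third resident, then $\mathcal L_j\subset-\mathcal L_k\subset\mathcal L_l$. So all the $\mathcal L_j$ are equal to a single additive group $\mathcal L$.

*Arithmetic.* The class $\mathcal F=\{e^{\varphi/d_p}:\varphi\in\mathcal L\}$ contains the positive constants and the functions $1+x_k$. It is closed under products and quotients. By mixing, it is also closed under sums. Hence it contains

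$$t_k=\frac{1+x_k}{2+x_k}\qquad\text{and}\qquad 1-t_k=\frac1{2+x_k},$$

and every Bernstein polynomial in $(t_1,t_2)$ with positive coefficients. The Bernstein polynomials of a smooth function converge to it in $C^1$. Therefore $\mathcal F$ contains every smooth positive function $f(x_1,x_2)$ on $[1,3]^2$.

*Removing the other coordinates.* Given such an $f$, take a resident $q>p$ and an admissible $w$ with $d_q\log w_q$ close to $-d_p\log f$. Form (6) with $v=H$ and $\gamma=(r_p+r_q)/2$. Set

$$T=G_{-\sigma}R_qy,\qquad \sigma=s(1-\gamma/r_p).$$

Then

$$T_i=\frac{y_q^{-d_q/d_i}}{1+e^{-s\gamma}}\Big(e^{s\gamma(r_i/r_p-1)}H_i+e^{-\sigma r_i}w_i\Big).$$

Let $s\to+\infty$. Then $y_q\to w_q$ and $\sigma\to+\infty$. Moreover, $r_i<r_p$ for $i>p$, and $H_i=0$ for $i<p$. Hence, in $C^1(\mathcal K)$,

$$T_p\to w_q^{-d_q/d_p},\qquad T_i\to0\quad(i\ne p).$$

So the vector with $f$ in position $p$ and zeros elsewhere is a $C^1$ limit of admissible maps.

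*The oscillator.* Choose a smooth planar vector field $(F_1,F_2)$ with a stable cycle in $(1,3)^2$. Scale it down so that $f_k=x_k+F_k>0$ on $[1,3]^2$. Give both tanks the time constant $d_p$, with inputs obtained as above from $f_1$ and $f_2$. Their equations are then arbitrarily $C^1$-close to

$$\dot x_k=F_k(x_1,x_2),\qquad \dot X^k_i=-(d_i/d_p)X^k_i\quad(i\ne p).$$

By (P1) there is a stable cycle in $\mathcal K$, with $x_1$ nonconstant. Its non-resident coordinates vanish. Its resident coordinates are positive, because they are periodic solutions of tank equations with positive inputs.

Finally, $\mathcal L_b$ contains $d_p\log(1+x_1)$. So some admissible map has its $b$-th coordinate nonconstant along the cycle. Splice it with the $a$-th coordinate of $H$ to obtain $Y$. ∎

For $H$ near $\mathbf 1_S$, this cycle continues smoothly. Parametrize it by a phase $\vartheta\in\mathbb R/\mathbb Z$ with $\dot\vartheta=\omega(H)>0$, choosing the origin of phase from the resident coordinates.

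For $i\notin S$, the pair $(X_i^1,X_i^2)$ solves an exponentially stable cooperative linear system. Its forcing is $H_i$ times a nonnegative function, so its periodic solution has the same form. Consequently, along the cycle every admissible map has the form

$$v_i=e^{z_i/d_i}\quad(i\in S),\qquad v_i=H_ie^{z_i/d_i}\quad(i\notin S),\tag{7}$$

where $z(\vartheta,H)$ is smooth and real-valued.

## 4. Selecting a dispersal rate by resonance

A *filter* is a finite chain of tanks and regulators whose input is an admissible map. For frozen $H$, driven by the cycle of Lemma 4, it has a unique periodic response. This response is exponentially stable, since each tank is a stable linear equation driven by the preceding ones.

**Lemma 5.** *For each $j\in S$ and $\varepsilon>0$, there is a filter whose periodic output $O^j(\vartheta,H)$ satisfies $O_j^j\equiv1$ and*

$$|O_i^j|+|\nabla_HO_i^j|<\varepsilon\qquad\text{at }H=\mathbf 1_S,\text{ for all }\vartheta\text{ and all }i\ne j.$$

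*Proof.* We first allow two ideal operations on periodic inputs:

- the *delay* $W_\tau$, which replaces $v_i(\vartheta)$ by $v_i(\vartheta-\omega\tau r_i)$;
- the *average*, which replaces $v_i$ by $\int_0^1v_i\,d\vartheta$.

Both are limits of chains of tanks. A chain of $\ell$ tanks with time constants $\tau/\ell$ convolves $v_i$ in time with a gamma density of mean $\tau r_i$ and variance $\tau^2r_i^2/\ell$. As $\ell\to\infty$, it tends to $W_\tau$. A single tank convolves $v_i$ in phase with

$$\frac{\nu e^{-\nu\vartheta}}{1-e^{-\nu}},\qquad 0\le\vartheta<1,\quad \nu=\frac{d_i}{\tau\omega}.$$

As $\tau\to\infty$, it tends to the average. In both cases the operators are uniformly bounded and converge strongly in $C^1$, jointly in $(\vartheta,H)$. It therefore suffices to prove the lemma using finitely many ideal operations.

Choose distinct $a,b\in S\setminus\{j\}$ and take $Y$ from Lemma 4. In the coordinates (7), the regulator $R_l$ subtracts $z_l$ from every $z_i$. Let $z^0$ represent $R_aY$. Then $z_a^0=0$, and $h:=z_b^0$ is nonconstant in $\vartheta$.

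Let $z^K$ be the result of applying $R_aW_{\tau'}R_bW_\tau$ a total of $K$ times. Put $t=\omega\tau$, $t'=\omega\tau'$, and

$$\beta=tr_b+t'r_a,\qquad \alpha_i=(t+t')r_i-\beta,\qquad g_i(\vartheta)=h(\vartheta)-h\big(\vartheta-t'(r_i-r_a)\big).$$

One round gives

$$z_i^1(\vartheta)=z_i^0\big(\vartheta-(t+t')r_i\big)-h(\vartheta-tr_b-t'r_i)+h(\vartheta-\beta).$$

In particular, $z_a^1=0$ and $z_b^1(\vartheta)=h(\vartheta-\beta)$. By induction, $y^K(\vartheta):=z^K(\vartheta+K\beta)$ satisfies

$$y_i^K(\vartheta)=z_i^0(\vartheta-K\alpha_i)+\sum_{k=0}^{K-1}g_i(\vartheta-k\alpha_i).\tag{8}$$

We choose $\tau,\tau'>0$ so that, at $H=\mathbf 1_S$,

$$\alpha_j\in\mathbb Z,\qquad \alpha_i\notin\mathbb Q\ \ (i\ne j),\qquad t'(r_j-r_a)\notin\mathbb Q.\tag{9}$$

This is possible for the following reason. For a suitable integer $\ell$, the line

$$\alpha_j=t(r_j-r_b)+t'(r_j-r_a)=\ell$$

meets the open positive quadrant of the $(t,t')$-plane. Both $t'$ and $t+t'$ are nonconstant on this line, because $r_j\ne r_b$ and $r_a\ne r_b$. Since $\alpha_i=\ell+(t+t')(r_i-r_j)$, only countably many of its points violate (9).

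Each $g_i$ has mean zero. By (9) and Weyl's equidistribution theorem, at $H=\mathbf 1_S$ we have, uniformly in $\vartheta$,

$$y_j^K=Kg_j+O(1),\qquad y_i^K=o(K)\quad(i\ne j).$$

Also $g_j\not\equiv0$, since a nonconstant continuous function on the circle has no irrational period. So $\max g_j>0$. Differentiating (8) gives $\nabla_Hy^K=O(K^2)$.

Now apply the average and then $R_j$. With $w_i=\int_0^1e^{y_i^K/d_i}\,d\vartheta$, the $i$-th output is $w_iw_j^{-d_j/d_i}$, multiplied by $H_i$ if $i\notin S$. The $j$-th output is identically 1. At $H=\mathbf 1_S$:

- $w_j$ grows exponentially in $K$;
- $w_i=e^{o(K)}$ for $i\ne j$;
- $\nabla_H\log w_i=O(K^2)$ for every $i$.

So the other outputs and their gradients tend to zero as $K\to\infty$. ∎

**Proof of Theorem 1(a).** Take the clock and one filter for each $j\in S$. Close the circuit with the hub equation

$$\tau\dot H=D(T-H),\qquad T=\frac1{|S|}\sum_{j\in S}G_{s_j}O^j,\qquad s_j=d_j\log(|S|\sigma_j).$$

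Here $O^j$ denotes the current output of the $j$-th filter, and $\sigma\in[\frac12,\frac32]^S$ is to be chosen.

For frozen $H$ near $\mathbf 1_S$, the clock and filters together have a stable cycle, since their linearization is block triangular. Let $\overline T(H)$ be the mean of $T$ over this cycle. By Lemma 5, uniformly in $\sigma$,

$$\overline T_i(\mathbf 1_S)=\sigma_i+O(\varepsilon)\ \ (i\in S),\qquad \overline T_i(\mathbf 1_S)=0\ \ (i\notin S),\qquad \nabla_H\overline T(\mathbf 1_S)=O(\varepsilon).$$

For small $\varepsilon$, Brouwer's theorem gives a $\sigma$ with $\overline T(\mathbf 1_S)=\mathbf 1_S$. The matrix $D(\nabla_H\overline T(\mathbf 1_S)-I)$ is then Hurwitz. By (P3), for large $\tau$ the circuit has a stable cycle with support $S$. Proposition 3 turns it into a network. ∎

## 5. Proof of Theorem 1(b)

Let $Q=(q_{kl})$ be the network just constructed, with $M$ patches and growth rates $m_k$. We represent its patches by heavily weighted balls joined by flow tubes. The reduction to an ODE is in the spirit of the dumbbell domains of Hale and Vegas [7].

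### The coefficients

Choose disjoint closed balls $B_1,\dots,B_M\subset\Omega$. Since $Q$ has zero row and column sums, the flow that carries $q_{kl}$ from $l$ to $k$ is a positive combination of simple directed cycles.

Represent each cycle by a smooth simple closed curve in $\Omega$. The curve visits the balls of that cycle in order, crosses their boundaries transversally, and avoids the other balls. Since $n\ge3$, the curves can be chosen disjoint.

In a thin tubular neighbourhood of each curve, take coordinates $(s,y)\in S^1\times\mathbb R^{n-1}$ with volume element $g\,ds\,dy$. Set $J=\varphi(y)g^{-1}\partial_s$, where $\varphi\ge0$ is a bump function whose integral is the weight of the cycle. This defines a divergence-free field $J\in C_c^\infty(\Omega;\mathbb R^n)$. Its tubes from $B_l$ to $B_k$ carry total flux $q_{kl}$.

Choose a smooth $\chi\ge0$ that is positive exactly on the interiors of the balls, with $\int_{B_k}\chi=1$. Choose a smooth $\tilde m$ equal to $m_k$ on $B_k$. For $\varepsilon>0$ and $\Lambda\ge1$, put

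$$\rho=\varepsilon+\Lambda\chi,\qquad b=\frac{\nabla\rho-J}{\rho},\qquad m=\frac{\tilde m}{\Lambda}.$$

After rescaling time and density by $\Lambda$, system (1) becomes

$$\partial_tu_i=d_iLu_i+(\tilde m-\langle u\rangle)u_i,\qquad L=\Lambda A.\tag{10}$$

Let $\nu$ be the measure $(\chi+\varepsilon/\Lambda)\,dx$. On $L^2(\nu)$, the operator $-L$ is associated with the form

$$\mathfrak a(u,v)=\int_\Omega\rho\nabla u\cdot\nabla v+(J\cdot\nabla u)v\,dx,\qquad u,v\in H^1(\Omega).$$

### Choice of $\varepsilon$

For $\xi\in\mathbb R^M$, let $E\xi$ equal $\xi_k$ on $B_k$ and solve $\varepsilon\Delta u-J\cdot\nabla u=0$ outside the balls, with Neumann conditions on $\partial\Omega$. Fix $v_k\in C_c^\infty(\Omega)$ equal to 1 near $B_k$ and to 0 near the other balls. Define a matrix $Q^\varepsilon$, independent of $\Lambda$, by

$$(Q^\varepsilon\xi)_k=-\mathfrak a(E\xi,v_k)=\int_\Omega(E\xi)(\varepsilon\Delta v_k+J\cdot\nabla v_k)\,dx.$$

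The value $E\xi(x)$ is the expected value of $\xi$ at the first ball hit by the reflected diffusion with generator $\varepsilon\Delta-J\cdot\nabla$, started at $x$. In particular $|E\xi|\le\max_k|\xi_k|$.

Suppose $x$ lies in a tube leaving $B_l$ and $J(x)\ne0$. The trajectory of $-J$ from $x$ enters $B_l$ transversally in finite time. As $\varepsilon\to0$, the diffusion converges in probability to this trajectory on bounded time intervals, so $E\xi(x)\to\xi_l$. By dominated convergence,

$$(Q^\varepsilon\xi)_k\longrightarrow\sum_{l\ne k}q_{kl}\xi_l-\xi_k\sum_{l\ne k}q_{lk}=(Q\xi)_k.$$

Using (P1), fix $\varepsilon$ so that (1) with matrix $Q^\varepsilon$ has a stable cycle $\Gamma_0$ with support $S$.

### The linear limit as $\Lambda\to\infty$

Constants below are independent of $\Lambda$. Since $\operatorname{div}J=0$,

$$\mathfrak a(u,u)=\int\rho|\nabla u|^2dx,\qquad \|u\|_{H^1}^2\le C\big(\mathfrak a(u,u)+\|u\|_{L^2(\nu)}^2\big).$$

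So the forms are uniformly sectorial and satisfy a uniform Sobolev inequality with respect to $\nu$. Both $e^{tL}$ and its adjoint are Markov semigroups. Nash's argument [16, Ch. 6] therefore gives

$$\|e^{tL}\|_{L^2(\nu)\to L^\infty}\le Ct^{-n/4},\qquad 0<t\le1.\tag{11}$$

Put $(\Pi f)_k=\int_{B_k}f\chi\,dx$ and $\iota\xi=\sum_k\xi_k\mathbf 1_{B_k}$. We claim that for $\lambda>0$,

$$\big\|(\lambda-L)^{-1}-\iota(\lambda-Q^\varepsilon)^{-1}\Pi\big\|_{L^2(\nu)\to L^2(\nu)}\to0.\tag{12}$$

Take $\|f_\Lambda\|_{L^2(\nu)}\le1$ and let $u_\Lambda=(\lambda-L)^{-1}f_\Lambda$. Then $u_\Lambda$ is bounded in $H^1$, and $\int\chi|\nabla u_\Lambda|^2\le C/\Lambda$. Along a subsequence, $\Pi f_\Lambda\to\zeta$, and $u_\Lambda\to u$ weakly in $H^1$ and strongly in $L^2(dx)$. The limit $u$ equals a constant $\xi_k$ on each $B_k$.

Testing against functions that vanish on the balls gives $u=E\xi$. Testing against the $v_k$ gives $(\lambda-Q^\varepsilon)\xi=\zeta$. This determines $\xi$, because $\xi\cdot Q^\varepsilon\xi=-\mathfrak a(E\xi,E\xi)\le0$. This proves (12).

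Identify $L^2(\nu)$ with $L^2(dx)$ by multiplying by $(\chi+\varepsilon/\Lambda)^{1/2}$. Then (12) is norm convergence to a fixed operator of rank $M$. By uniform sectoriality, the semigroups also converge in norm for each $t>0$. Hence, for large $\Lambda$, $L$ has a spectral projection

$$\mathcal Pf=\sum_{k=1}^M\phi_k\int\psi_kf\,d\nu$$

with the following properties:

- $\phi_k-\mathbf 1_{B_k}$ and $\psi_k-\mathbf 1_{B_k}$ tend to zero in $L^2(\nu)$;
- the matrix $Q_\Lambda$ of $L$ in the basis $(\phi_k)$ tends to $Q^\varepsilon$;
- $e^{tL}(I-\mathcal P)\to0$ in operator norm on $L^2(\nu)$, for each $t>0$.

By (11), the $\phi_k$ are uniformly bounded, $\mathcal P$ is uniformly bounded on $C(\overline\Omega)$, and the last convergence also holds in operator norm on $C(\overline\Omega)$. The semigroup property then gives

$$\|e^{tL}(I-\mathcal P)\|_{C(\overline\Omega)\to C(\overline\Omega)}\le Ce^{-\gamma_\Lambda t},\qquad \gamma_\Lambda\to\infty.\tag{13}$$

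### The nonlinear system

Choose $R>\max\tilde m$ so large that $\Gamma_0$ takes values in $[0,R]^N$. This box is positively invariant for (10). Cut off the nonlinearity smoothly outside a neighbourhood of the box, and call the result $f(x,u)$. As a map on $C(\overline\Omega)^N$, it is bounded together with its first two derivatives.

By (13) and the invariant manifold theorem ([10, §6.1], [4]), for large $\Lambda$ there is an invariant $C^1$ graph

$$u=\sum_k\xi^k\phi_k+\Sigma(\xi),\qquad \xi^k\in\mathbb R^N,\qquad \|\Sigma\|_{C^1}\to0.$$

It attracts all solutions exponentially, at a rate that tends to infinity with $\Lambda$. The flow on it is

$$\dot\xi_i^k=d_i(Q_\Lambda\xi_i)_k+\int\psi_k\,f_i\Big(x,\sum_l\xi^l\phi_l+\Sigma(\xi)\Big)\,d\nu.$$

Near $\Gamma_0$, this vector field converges in $C^1$ to that of (1) with matrix $Q^\varepsilon$. By (P1) it has a stable cycle. This gives an orbitally asymptotically stable periodic orbit $\Gamma$ of the cut-off system.

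It remains to check signs. Take $\xi^0\in\Gamma_0$ and start from the data $u_i=E\xi_i^0$. These lie in the box and have no non-residents, and their $\mathcal P$-coordinates tend to $\xi^0$. By the fast attraction to the graph, the solution converges to $\Gamma$ when $\Lambda$ is large.

So $\Gamma$ lies in the box, solves (10), and has no non-residents. Its resident components are nonzero, and hence positive by the strong maximum principle. ∎

## 6. Proof of Theorem 2

We construct a Lyapunov functional of relative entropy type (compare [15]). By scaling, assume $d_1=1$. All integrals are taken against $\rho\,dx$.

### Reduction to pointwise inequalities

Put $z_i=u_i/\theta$ and $Z=\sum_iz_i$. Then

$$\partial_tz_i=\frac{d_i}{\rho\theta^2}\nabla\cdot(\rho\theta^2\nabla z_i)+(d_i-1)\frac{A\theta}{\theta}z_i+\theta(1-Z)z_i.\tag{14}$$

For a $C^2$ function $\Phi(z)$, with partial derivatives $\Phi_i$ and $\Phi_{ij}$, set

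$$\mathcal E=\int\theta^2\Phi(z),\qquad \Psi=\sum_i(d_i-1)z_i\Phi_i.$$

If $\Psi>0$, then

$$\int\theta(A\theta)\Psi=-\int\big(\Psi|\nabla\theta|^2+\theta\nabla\theta\cdot\nabla\Psi\big)\le\int\theta^2\frac{|\nabla\Psi|^2}{4\Psi}.$$

Therefore

$$\dot{\mathcal E}\le-\int\theta^2\sum_{k=1}^n\mathcal B(\partial_kz)-\int\theta^3(Z-1)\sum_iz_i\Phi_i,\tag{15}$$

where

$$\mathcal B(\xi)=\Phi''[\xi,D\xi]-\frac{(\Psi'\xi)^2}{4\Psi}.$$

We choose $\Phi$ so that both integrands in (15) are nonnegative.

### The function $\Phi$

Let $\delta=d_2-1$ and $\eta=d_N-d_2$. For $i\ge2$, write $d_i=d_2+\eta t_i$ with $t_i\in[0,1]$. Define

$$P=\sum_{i\ge2}z_i,\qquad Y=\Big(2^{-k}\sum_{i\ge2}t_i^kz_i\Big)_{k\ge1}\in\ell^2,\qquad q=\frac{Z-1}{P}.$$

We work where $z\ge0$, $z_1>0$ and $P>0$. There $\|Y\|\le P$.

Fix $\kappa\in C_c^\infty(-\frac12,\frac12)$ with $\kappa(0)=0$, $\kappa'(0)=-2$ and $|\kappa|\le\frac14$. Define $F$ by

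$$F(1)=0,\qquad F'(s)=\frac{(s-1)|s-1|}{s},\qquad\text{so that}\quad F''(s)=|1-s^{-2}|.$$

For a small absolute constant $\lambda_0$, put $\lambda=\lambda_0/d_2$ and

$$\Phi=F(z_1)+\tfrac12P^2+\lambda G,\qquad G=\tfrac12\|Y\|^2\big(1+P\kappa(q)\big).$$

We take $c=\lambda_0^2$, so that $\eta\le\lambda_0^2\min(1,\delta)$. Below, $C$ denotes absolute constants.

Since $1-z_1=P(1-q)$,

$$|q|<\tfrac12\quad\Longrightarrow\quad P<2\ \text{ and }\ F''(z_1)\ge P/2.\tag{16}$$

In particular $\frac12\le1+P\kappa\le\frac32$ everywhere. So $\Phi\ge F(z_1)\ge0$, and $\Phi$ extends continuously to $P=0$.

### The reaction term

We have $\sum_iz_i\partial_iq=1/P$. Hence

$$\sum_iz_i\Phi_i=P^2\big(1+(q-1)|q-1|\big)+\tfrac\lambda2\|Y\|^2\big(2+3P\kappa(q)+\kappa'(q)\big).$$

The first term has the sign of $q$ and modulus at least $P^2\min(|q|,1)$. By (16) and the choice of $\kappa$, the second has modulus at most $C\lambda_0P^2\min(|q|,1)$. So for small $\lambda_0$,

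$$(Z-1)\sum_iz_i\Phi_i>0\qquad\text{whenever }Z\ne1.\tag{17}$$

### The gradient term

Regard $\Phi$ as a function of the linear variables $(z_1,P,Y)$. Let $(\xi_1,p,y)$ be their increments along $\xi\in\mathbb R^N$. Their increments along $D\xi$ are

$$\big(\xi_1,\ \ d_2p+2\eta y_1,\ \ d_2y+2\eta(y_{k+1})_{k\ge1}\big).$$

Put $a=F''(z_1)^{1/2}|\xi_1|$ and $X=a+|p|+\|y\|$.

The function $\|Y\|^2P\kappa(q)$ is homogeneous of degree three in $(z_1-1,P,Y)$. So every second derivative of $G$ other than $G_{YY}=(1+P\kappa)I$ is $O(P)$ where $|q|<\frac12$, and vanishes elsewhere. Where $|q|<\frac12$, (16) gives $P\xi_1^2\le2a^2$ and $P|\xi_1|\le2a$. Using $\lambda d_2=\lambda_0$, we obtain

$$\Phi''[\xi,D\xi]\ge a^2+d_2p^2+\tfrac{\lambda_0}2\|y\|^2-C\lambda_0(a+|p|)X-C\eta X^2.\tag{18}$$

Next, $\Psi=\delta P^2+\mathcal R$, where

$$\mathcal R=2\eta PY_1+\lambda G_P\,(\delta P+2\eta Y_1)+\lambda G_Y\cdot\big(\delta Y+2\eta(Y_{k+1})_{k\ge1}\big).$$

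Put $\sigma=\eta+\lambda\delta$. The same bounds give

$$|\mathcal R|\le C\sigma P^2,\qquad |\mathcal R'\xi|\le C\sigma PX.$$

Both $\sigma$ and $\sigma/\delta$ are at most $2\lambda_0$. So for small $\lambda_0$ we have $\Psi>0$, and

$$\frac{(\Psi'\xi)^2}{4\Psi}\le\frac{(\delta|p|+C\sigma X)^2}{\delta(1-C\sigma/\delta)}\le\delta p^2+C\lambda_0|p|X+C\lambda_0^2X^2.\tag{19}$$

Subtract (19) from (18), and use $d_2-\delta=1$ and $\eta\le\lambda_0^2$. For small $\lambda_0$, Young's inequality gives

$$\mathcal B(\xi)\ge\tfrac12(a^2+p^2)+\tfrac{\lambda_0}4\|y\|^2.\tag{20}$$

### Convergence

If $P\equiv0$ initially, the claim is the classical one for the logistic equation. Otherwise $z_1$ and $P$ are positive for $t>0$. By (15), (17) and (20), $\mathcal E$ is non-increasing.

The solution is bounded, so its $\omega$-limit set in $C(\overline\Omega)^N$ is compact and invariant. Since $F(0+)=\infty$, Fatou's lemma shows that $z_1\not\equiv0$ at every point of this set. By the strong maximum principle and compactness, $z_1$ is bounded away from zero on it. Hence $\mathcal E$ is continuous near this set, and constant on it.

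Along a complete orbit in the $\omega$-limit set, either $P\equiv0$ or $P>0$ everywhere. Suppose $P>0$. Then (15), (17) and (20) force $Z\equiv1$ and $\nabla P=\nabla Y_1=0$. So $z_1=1-P$ is constant in space, and by (14) it is also constant in time. Summing (14) over $i\ge2$ now gives

$$(\delta P+2\eta Y_1)\,A\theta=0.$$

Thus $A\theta=0$, so $\theta$ is constant and $m=\theta$ is constant. This is a contradiction.

Hence $P\equiv0$ on the $\omega$-limit set. There $u_1$ is a complete solution of the logistic equation, bounded above and away from zero, and so equals $\theta$. ∎
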